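# Separation-Free Rates for Mean-Field Langevin Dynamics in Gaussian Multi-Index Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time limit of spherical mean-field Langevin dynamics (MFLD) when the regression function is a convex combination of $M$ neurons in dimension $d$. Shang, Wakayama, Lecué and Suzuki obtained the rate $Md/N$, up to logarithms, for separated hidden indices, and conjectured that prediction does not require separation. We settle this conjecture. For a $C_b^{2M+1}$ activation with nonconstant even part, the low-temperature error is at most $C_M\,d/N$ for every configuration of indices, with no logarithm. For activations that are only $C_b^3$, the conjecture is false. We then determine the dependence on $M$. For $M\le d$ and a class of activations containing the shifted hyperbolic tangent, the worst-case error is $(Md+M^3)/N$ up to logarithms. The lower bound holds at every temperature, so the uniform rate $Md/N$ breaks down at $M\approx\sqrt d$.

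## 1 Introduction

This paper concerns the statistical cost of *feature learning* in an infinitely wide network. Such a network is told neither the number of relevant directions nor their positions. Shang, Wakayama, Lecué and Suzuki [SWLS26] showed that MFLD nevertheless predicts at a nearly parametric rate when those directions are far apart. Their analysis leaves two questions:

1. *Does the parametric rate survive when hidden indices collide?*
2. *How does the error then depend on the number of indices?*

We work in their regression framework. Let $d\ge2$ and $X\sim\mathcal N(0,I_d)$. Let $Y=f^\star(X)+\xi$, where $\xi$ is centered, independent of $X$, and $|\xi|\le B_\xi$. We observe $N\ge2$ independent copies of $(X,Y)$, with empirical measure $P_N$.

### 1.1 Spherical Mean-field Langevin Dynamics

For an activation $\sigma$ and a probability measure $\varphi$ on $S^{d-1}$, write
$$\Phi_w=\sigma(\langle w,\cdot\rangle),\qquad f_\varphi=\int\Phi_w\,d\varphi(w).$$
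A *teacher of size $M$* is a probability measure $\varphi^\star=\sum_{j=1}^Ma_j\delta_{w_j}$ on $S^{d-1}$, and $f^\star=f_{\varphi^\star}$. The indices may be arbitrarily close and the weights arbitrarily small.

Let $\tau$ be the uniform distribution on the sphere and $\mathrm{Ent}(\varphi)=\mathrm{KL}(\varphi\|\tau)$. At temperature $\lambda\ge0$, the estimator is any
$$\hat\varphi_\lambda\in\operatorname*{argmin}_\varphi\ \big\{P_N(Y-f_\varphi(X))^2+\lambda\,\mathrm{Ent}(\varphi)\big\},$$
with no entropy term when $\lambda=0$. Minimizers exist, and for $\lambda>0$ the minimizer is the long-time limit of spherical MFLD [SWLS26]. Our proofs use only this variational description.

### 1.2 Our contributions

1. *The rate $d/N$ without separation or logarithms.* Theorem 1 holds uniformly over all teachers of size $M$ and requires no prescribed Hermite coefficient to be nonzero. It also removes the logarithm from the statistical term of [SWLS26, Theorems 1 and 2] under their own assumptions.

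2. *The role of smoothness.* Theorem 2 shows that a separation-free parametric rate can fail unless the smoothness of $\sigma$ grows linearly with $M$.

3. *The sharp dependence on $M$.* Theorems 3 and 4 identify the worst-case rate $(Md+M^3)/N$ for $M\le d$, up to logarithms. No choice of temperature removes the cubic term.

### 1.3 Organization of the paper

Section 2 states and discusses the results, and Section 3 lists what remains open. The proofs are in the Appendix.

**Notation.** We write $|\cdot|$ for Euclidean and Frobenius norms and $\|\cdot\|$ for the norm of $L^2(\mathbb P_X)$. The class $C_b^k$ consists of functions with bounded continuous derivatives of orders $0,\dots,k$. With $G\sim\mathcal N(0,1)$ and $\mathrm{He}_n$ the probabilists' Hermite polynomials, set
$$b_n=\mathbb E[\sigma(G)\mathrm{He}_n(G)],\qquad c_n=\frac{b_n^2}{n!},\qquad \bar c_n=\sup_{k\ge n}c_{2k}.$$
Let $g_\varphi=f_\varphi-f^\star$ and $\hat g_\lambda=g_{\hat\varphi_\lambda}$. Finally, $\psi(s)=s(1+\log(e/s))$ and $\psi(0)=0$. Constants $c,C$ may change from line to line.

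## 2 Estimation for Spherical MFLD without Separation

### 2.1 The $d/N$ rate for arbitrary hidden indices

**Assumption 1.** The activation $\sigma\in C_b^{2M+1}$ is nonconstant. If $M\ge2$, the function $s\mapsto\sigma(s)+\sigma(-s)$ is also nonconstant.

**Theorem 1.** *Grant Assumption 1. There is $C=C(\sigma,B_\xi,M)$ such that the following holds for every $d$, $N$, $t\ge1$ and every teacher of size $M$. With probability at least $1-e^{-t}$, for all $\lambda\in[0,1/d]$,*
$$\|f_{\hat\varphi_\lambda}-f^\star\|^2+\lambda\,\mathrm{Ent}(\hat\varphi_\lambda)\le C\Big[\frac{d+t}{N}+\psi(\lambda d)\Big].$$
*The same bound holds if Assumption 1 is replaced by $\sigma\in C_b^3$, $b_1\cdots b_M\ne0$ and $\Delta_\star:=\min_{i\ne j}(1-\langle w_i,w_j\rangle)>0$. In that case $C$ also depends on $\Delta_\star$.*

**Theorem 2.** *Let $p\ge3$ be an integer, $d=2$, $M=2p+8$ and $\mathbb E\xi^2>0$. There are $\sigma\in C_b^p$, with $b_n\neq0$ for every $n$, and $c>0$ with the following property. For every large $N$, some teacher with $M$ distinct atoms satisfies*
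$$\mathbb P\Big(\inf_{\lambda\ge0}\|f_{\hat\varphi_\lambda}-f^\star\|^2\ge N^{-1+c}\Big)\ge\frac1{2000}.$$

We add three comments.

1. For $\lambda\le1/(N\log N)$, Theorem 1 gives the rate $(d+t)/N$. In [SWLS26, Theorem 2] the statistical term is $(Md+d\log(dN)+t)/N$, with a constant that diverges as $\Delta_\star\to0$.

2. Section 3.4.2 of [SWLS26] conjectures that separation is unnecessary for prediction. Theorem 1 proves this for smooth activations. Theorem 2, with $p=3$ and $M=14$, shows that under their $C_b^3$ hypothesis the constant cannot be made independent of $\Delta_\star$.

3. The closest results elsewhere concern mixture densities. Doss, Wu, Yang and Zhou [DWYZ23] obtain the squared Hellinger rate $d/N$ without separation, using an estimator that is given the number of components. The nonparametric maximum likelihood estimator, like $\hat\varphi_\lambda$, ranges over all mixing measures. Its rate at finite mixtures is parametric up to logarithms in fixed dimension [SG20]. It is exactly parametric as $N\to\infty$ at a fixed finite mixture with bounded parameter set [ZV26]; see also [HSW26]. Theorem 1 is nonasymptotic, uniform in the teacher, and linear in $d$.

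### 2.2 The $(Md+M^3)/N$ rate

To track the dependence on $M$, we ask that the Hermite coefficients decay quickly and regularly.

**Assumption 2.** The activation $\sigma\in C_b^3$ is nonconstant, and for some $K\ge1$,
$$c_n\le Ke^{-n^{1/K}}\quad(n\ge0),\qquad c_{i+j}^2\le K(i+j)^K\,\bar c_i\,\bar c_j\quad(i,j\ge1).$$

Appendix E verifies this for $e^{-s^2/2}$ and for $\tanh(s+\mu)$ with $\mu\ne0$. Both satisfy Assumption 1 for every $M$.

**Theorem 3.** *Grant Assumption 2. There is $C=C(\sigma,B_\xi)$ such that the following holds for every $d$, $M$, $N$, $t\ge1$ and every teacher of size $M$. With probability at least $1-e^{-t}$, for all $\lambda\in[0,1/d]$,*
$$\|f_{\hat\varphi_\lambda}-f^\star\|^2+\lambda\,\mathrm{Ent}(\hat\varphi_\lambda)\le C\Big[\frac{\big(Md+M^2\min(M,d)\big)\log^CN+t}{N}+\psi(\lambda d)\Big].$$

**Theorem 4.** *Let $\sigma\in C_b^4$ have nonconstant even part, and let $\mathbb E\xi^2>0$. There are $c,C>0$, depending only on $\sigma$ and the law of $\xi$, with the following property. For all $4\le M\le d$, some teacher of size $M$ satisfies, for every $N\ge d^C$,*
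$$\mathbb P\Big(\inf_{\lambda\ge0}\|f_{\hat\varphi_\lambda}-f^\star\|^2\ge c\,\frac{Md+M^3}{N}\Big)\ge\frac1{2000}.$$

These theorems have two consequences.

1. In [SWLS26, Theorem 3], the rate $Md\log(dN)/N$ with a constant free of $M$ requires nearly orthonormal indices. Under Assumption 2 and for $M\le\sqrt d$, every teacher has this rate, up to further logarithms.

2. For $M\gg\sqrt d$, some geometric condition is necessary. Least squares over networks with exactly $M$ neurons has error $O(Md\log N/N)$, by the usual covering argument. Thus, when $d^{1/2+\epsilon}\le M\le d$ and $N$ is a large power of $d$, MFLD loses a power of $d$ against that estimator. This holds even if the temperature is tuned with knowledge of $f^\star$.

### 2.3 The dimension reduction behind the rates

As in [SWLS26], we certify concentration of $\varphi$ with nonnegative polynomials. We then split $g_\varphi$ into a finite-dimensional part and a remainder lying in a small convex hull.

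Our certificate is the squared distance $\theta_n(w)$ from $w^{\otimes n}$ to the span of the $w_j^{\otimes n}$. Its integral is controlled by the rank of a moment matrix, an idea familiar from mixture models [Lin89], and rank is insensitive to collisions. We also separate the span of the indices from its orthogonal complement, as do [DWYZ23] and [HC26].

The main step for Theorem 3 is Lemma 4. It approximates $w^{\otimes n}$, to second order in the $\sqrt{\theta_j}$, by a space of dimension $O(nM^3)$. It uses nested tensor projections, which appear for algorithmic purposes in [LL22, DK24]. The related algebraic question, on the codimension of the square of a space of forms, is studied by Vill [Vil20].

The lower bounds exhibit a large tangent cone, a standard measure of the risk of convex least squares [Bel18]. If the indices form a small simplex, positivity leaves the third moments of $\varphi$ essentially free. The estimator then fits noise in about $M^3$ directions.

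## 3 Summary and Outlook

Separation is not needed for prediction with smooth activations, but collisions raise the effective dimension from $Md$ to $Md+M^3$. Three points remain open. We do not know whether Theorem 3 holds without logarithms. We do not know its sharp form for $M>d$. The smoothness needed in Theorem 1 is determined only up to a constant factor. All our results concern the long-time limit, and none bounds the training time.

## Appendix A. Mathematical Preliminaries

Let $E=\operatorname{span}\{w_j\}$ and $m=\dim E\le\min(M,d)$. Write $w=u+y$ and $x=x'+x''$, with $u,x'\in E$ and $y,x''\perp E$. Let $\mathcal W=\{\pm w_j\}$, let $v(w)$ be a nearest point of $\mathcal W$, and let $\mathrm d_\star(w)=|w-v(w)|$. With independent Rademacher signs $\varepsilon_i$, set
$$\mathcal G(r)=\{g_\varphi:\|g_\varphi\|\le r\},\qquad \mathfrak R(r)=\mathbb E\sup_{g\in\mathcal G(r)}|P_N\varepsilon g|.$$

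### A.1 Standard tools

Let $I_n:(\mathbb R^d)^{\otimes n}\to L^2(\mathbb P_X)$ be the normalized multiple Wiener integral. It is a linear contraction, isometric on symmetric tensors, and $I_n(w^{\otimes n})=\mathrm{He}_n(\langle w,\cdot\rangle)/\sqrt{n!}$ for $|w|=1$. The ranges are mutually orthogonal. With $\beta_n=b_n/\sqrt{n!}$, we have $\Phi_w=\sum_n\beta_nI_n(w^{\otimes n})$, so
$$\|g_\varphi\|^2=\sum_nc_n\Big|\int w^{\otimes n}\,d(\varphi-\varphi^\star)\Big|^2.\tag{1}$$

We use symmetrization, contraction, Talagrand's inequality and the following bounds [BLM13, Kol11]. Here $T\subset\mathbb R^k$ has diameter at most $3$, and $F_\vartheta(x)$ is continuous in $\vartheta\in T$.

- **(E1)** The $L^2$-ball of radius $r$ in a $D$-dimensional space has Rademacher complexity at most $r\sqrt{D/N}$.
- **(E2)** If $|F_\vartheta|\le\Lambda$ and $|F_\vartheta-F_{\vartheta'}|\le\Lambda|\vartheta-\vartheta'|$ pointwise, then $\mathbb E\sup_T|P_N\varepsilon F_\vartheta|\le C\|\Lambda\|\sqrt{k/N}$.
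- **(E3)** Suppose each $F_\vartheta$ and each $(F_\vartheta-F_{\vartheta'})/|\vartheta-\vartheta'|$ has $p$-th absolute moment at most $p!\,v^2b^{p-2}$, for all integers $p\ge2$. Then $\mathbb E\sup_T|P_N\varepsilon F_\vartheta|\le C(v\sqrt{k/N}+bk/N)$.

Bound (E2) is Dudley's inequality, applied conditionally on the design. Bound (E3) is Bernstein's maximal inequality, summed along $2^{-i}$-nets of $T$.

For $0<h\le1$, let $\varphi^h$ be obtained from $\varphi$ by spreading each point uniformly over the cap of radius $h$ around it. Such a cap has $\tau$-measure at least $(h/3)^d$, so
$$\|f_{\varphi^h}-f_\varphi\|\le\|\sigma'\|_\infty h,\qquad \mathrm{Ent}(\varphi^h)\le d\log(3/h).\tag{2}$$

**Lemma 1.** *There are $c,C$, depending on $\sigma$ and $B_\xi$, such that the following holds. If $\mathfrak R(r)\le cr^2$ and $t\ge1$, then with probability at least $1-e^{-t}$, for all $\lambda\in[0,1/d]$,*
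$$\|\hat g_\lambda\|^2+\lambda\,\mathrm{Ent}(\hat\varphi_\lambda)\le C\big(r^2+t/N+\psi(\lambda d)\big).$$

**Proof.** Put $s^2=\max(r^2,C't/N)$ with $C'$ large. The class $\{g_\varphi\}$ is convex and contains $0$, so $\mathfrak R(s)\le cs^2$. Let
$$Z(g)=|(P_N-P)g^2|+2|P_N\xi g|.$$
By contraction and Talagrand's inequality, with probability at least $1-e^{-t}$,
$$\sup_{\mathcal G(s)}Z\le C\big(\mathfrak R(s)+s\sqrt{t/N}+t/N\big)\le s^2/4.$$
By rescaling, $Z(g_\varphi)\le\max(s^2,\|g_\varphi\|^2)/4$ for every $\varphi$. Optimality then gives
$$\tfrac34\|\hat g_\lambda\|^2+\lambda\,\mathrm{Ent}(\hat\varphi_\lambda)\le\tfrac54\|g_\varphi\|^2+\lambda\,\mathrm{Ent}(\varphi)+s^2/2.$$
Take $\varphi=\varphi^\star$ if $\lambda=0$. Otherwise take $\varphi=(\varphi^\star)^h$ with $h^2=\lambda d$, and use (2). ∎

Since $\mathfrak R$ is bounded, the upper bounds are immediate from Lemma 1 when $N<d$. For Theorem 3, they are also immediate when $N<M$.

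### A.2 A certificate that ignores collisions

Let $U_n=\operatorname{span}\{w_j^{\otimes n}\}$, with $U_0=\mathbb R$. Let $\Pi_n$ be the orthogonal projection onto $U_n$, and set $\theta_n(w)=\operatorname{dist}(w^{\otimes n},U_n)^2$. In particular, $\theta_0=0$ and $\theta_1=|y|^2$.

**Lemma 2.** *On the sphere, $\theta_n\le\theta_{n+1}$ and $\mathrm d_\star^{2M}\le2^M\theta_M$. If $\bar c_n>0$, then for every $\varphi$,*
$$\int\theta_n\,d\varphi\le\sqrt{M/\bar c_n}\,\|g_\varphi\|.$$

**Proof.** Monotonicity follows from $U_{n+1}\subset U_n\otimes\mathbb R^d$.

The orthogonal projection $\bigotimes_{j=1}^M(\mathrm{Id}-w_jw_j^\top)$ annihilates $U_M$. Hence
$$\theta_M(w)\ge\prod_j(1-\langle w,w_j\rangle^2)\ge(\mathrm d_\star(w)^2/2)^M.$$

For $k\ge n$, the function $\theta_k(w)=1-\langle\Pi_k,w^{\otimes2k}\rangle$ vanishes at each $w_j$, and $|\Pi_k|\le\sqrt M$. Therefore
$$\int\theta_n\,d\varphi\le\int\theta_k\,d(\varphi-\varphi^\star)\le\sqrt M\,\Big|\int w^{\otimes2k}\,d(\varphi-\varphi^\star)\Big|.$$
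Apply (1) and optimize over $k$. ∎

If the even part of a bounded $\sigma$ is nonconstant, it is not a polynomial, so $\bar c_n>0$ for every $n$. Assumption 2 also implies $\bar c_n>0$, because infinitely many $c_n$ are nonzero.

### A.3 The transverse remainder

Set
$$\Phi_w^0(x')=\mathbb E\,\sigma(\langle u,x\rangle+|y|G),\qquad \Phi_w^1(x')=\mathbb E\,\sigma'(\langle u,x\rangle+|y|G).$$
We need two versions of the second-order remainder:
$$\rho_w=\Phi_w-\sigma(\langle u,\cdot\rangle)-\sigma'(\langle u,\cdot\rangle)\langle y,\cdot\rangle,\qquad \tilde\rho_w=\Phi_w-\Phi_w^0-\Phi_w^1\langle y,\cdot\rangle.$$

**Lemma 3.** *Let $\sigma\in C_b^3$ and $N\ge d$. For $s\ge0$,*
$$\mathbb E\sup_{\varphi:\ \int|y|^2d\varphi\le s}\Big|P_N\varepsilon\int\rho_w\,d\varphi\Big|\le C_\sigma\big(s\sqrt{d/N}+d/N\big).$$
*The same bound holds for $\tilde\rho_w$.*

**Proof.** Write $y=he$ with $|e|=1$. Then $\rho_w=h^2F(\langle u,x\rangle,\langle e,x\rangle,h)$, where
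$$F(a,z,h)=\frac{\sigma(a+hz)-\sigma(a)-hz\sigma'(a)}{h^2}=z^2\int_0^1(1-\alpha)\sigma''(a+\alpha hz)\,d\alpha.$$
Differentiating both expressions and writing $Z=1+|z|$ gives
$$|F|\le CZ^2,\quad|\partial_zF|\le CZ,\quad|\partial_aF|\le C\min(Z^2,Z/h),\quad|\partial_hF|\le C\min(Z^3,Z^2/h).$$
By Gaussian integration by parts, $\tilde\rho_w$ has the same form with $F$ replaced by
$$F(a,z,h)-\mathbb EF(a,G,h)-z\,\mathbb E[GF(a,G,h)].$$
This function obeys the same four bounds, so one argument covers both cases.

Let $h_0=\sqrt{d/N}$. For $h\le h_0$,
$$|P_N\varepsilon\rho_w|\le Ch_0^2\big(1+\|P_NXX^\top\|_{\rm op}\big),$$
and the right side has expectation at most $Cd/N$.

For $h\ge h_0$, index $F$ by $(u,e,h)$ in the convex set $B_2^d\times B_2^d\times[h_0,1]$. Its derivative in a unit direction $(\dot u,\dot e,\dot h)$ is at most $C\min(W^3,W^2/h_0)$, where
$$W=1+|\langle e,X\rangle|+|\langle\dot u,X\rangle|+|\langle\dot e,X\rangle|.$$
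The $p$-th moment of this derivative is at most
$$C^ph_0^{2-p}\,\mathbb EW^{2p+2}\le p!\,C_1^ph_0^{2-p}.$$
The same estimate holds for $F$ itself and, by integration along segments, for its difference quotients. Thus (E3) gives
$$\mathbb E\sup|P_N\varepsilon F|\le C\big(\sqrt{d/N}+d/(Nh_0)\big)=2C\sqrt{d/N}.$$
Multiply by $h^2$ and integrate against $\varphi$. ∎

## Appendix B. Proof of Theorem 1

**Proposition 1.** *Let $k\ge1$, $\sigma\in C_b^{2k+1}$ and $N\ge d$. Suppose that, for every $\varphi$,*
$$\int(|y|^2+\mathrm d_\star^{2k})\,d\varphi\le A\|g_\varphi\|.$$
*Then $\mathfrak R(r)\le C(r\sqrt{d/N}+d/N)$, with $C=C(\sigma,k,M,A)$.*

**Proof.** Put $v=v(w)$ and $\delta=|u-v|\le\mathrm d_\star(w)$. Expand $\sigma(\langle u,x\rangle)$ about $u=v$ through degree $2k-1$, and $\sigma'(\langle u,x\rangle)$ through degree $k-1$. This gives
$$\Phi_w=p_w+\delta^{2k}q_w+\delta^k|y|\,q_w'+\rho_w.$$

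The Taylor part $p_w$ lies in the span $V$ of the functions
$$\sigma^{(i)}(\langle v,x\rangle)Q(x')\quad\text{and}\quad\sigma^{(i)}(\langle v,x\rangle)Q(x')\langle e,x\rangle.$$
Here $v\in\mathcal W$, $i<2k$, $e\perp E$, and $Q$ is a polynomial on $E$ of degree less than $2k$. Since $m\le M$, we have $\dim V\le C_{M,k}\,d$. Also $f^\star\in V$.

By the integral form of the remainder, $q_w$ and $q_w'$ are averages, of total mass at most $1$, of elements of
$$\mathcal Q=\{\sigma^{(2k)}(\langle a,x\rangle)\langle b,x\rangle^{2k}\},\qquad \mathcal Q'=\{\sigma^{(k+1)}(\langle a,x\rangle)\langle b,x\rangle^k\langle e,x\rangle\},$$
respectively. Here $a,b$ range over the unit ball of $E$, and $e$ over that of $E^\perp$. Both classes are bounded in $L^2$.

Apply (E2) to $\mathcal Q$ with $\Lambda=C(1+|x'|)^{2k+1}$. Its Rademacher complexity is at most $C/\sqrt N$.

For $\mathcal Q'$, condition on $(\varepsilon_i,X_i')_i$. The process is then Gaussian, indexed by $(a,b,e)$. Its canonical metric is at most
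$$C\big(N^{-1}P_N(1+|X'|)^{2k+2}\big)^{1/2}$$
times the Euclidean metric. Dudley's inequality bounds the complexity by $C\sqrt{d/N}$.

Now let $g_\varphi\in\mathcal G(r)$. Write $g_\varphi=p+R$, where $p=\int p_w\,d\varphi-f^\star\in V$. Since $2\delta^k|y|\le\delta^{2k}+|y|^2$ and $\|\rho_w\|\le C|y|^2$, we have $\|R\|\le CAr$. Hence $\|p\|\le(1+CA)r$. Use (E1) for $p$, and use the two complexity bounds and Lemma 3 for $R$. ∎

**Proof of Theorem 1.** We verify the hypothesis of Proposition 1 in each case.

If $M\ge2$ and Assumption 1 holds, take $k=M$. Lemma 2 gives $A=(1+2^M)\sqrt{M/\bar c_M}$.

If $M=1$, take $k=1$ and choose $n\ge1$ with $c_n>0$. With $\alpha=\langle w,w_1\rangle$,
$$|y|^2+\mathrm d_\star^2\le4(1-|\alpha|)\le4(1-\alpha^n).$$
By (1), $\int(1-\alpha^n)\,d\varphi\le\|g_\varphi\|/\sqrt{c_n}$.

In the separated case, take $k=1$. It is proved in [SWLS26, Appendix D.2] that if $b_1\cdots b_M\ne0$ and $\Delta_\star>0$, then every $\varphi$ satisfies
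$$\int\min_j|w-w_j|^2\,d\varphi\le C(\sigma,M,\Delta_\star)\|g_\varphi\|.$$
Both $|y|$ and $\mathrm d_\star(w)$ are at most $\min_j|w-w_j|$.

In all cases, Lemma 1 applies with $r^2=Cd/N$. ∎

## Appendix C. Proof of Theorem 3

### C.1 Second-order approximation of tensor powers

**Lemma 4.** *For each $n\ge1$ there is a subspace $\tilde U_n\subset E^{\otimes n}$, of dimension at most $M+nM^2m$, such that for all $w\in S^{d-1}$,*
$$\operatorname{dist}(u^{\otimes n},\tilde U_n)\le\sum_{j=1}^{n-1}\sqrt{\theta_j(w)\theta_{n-j}(w)}.$$

**Proof.** Projection onto $E^{\otimes j}$ fixes $U_j$, so $\operatorname{dist}(u^{\otimes j},U_j)\le\sqrt{\theta_j(w)}$.

Since $U_j\subset U_{j-1}\otimes E$, the operator $\Theta_j=\Pi_{j-1}\otimes\mathrm{Id}_E-\Pi_j$ on $E^{\otimes j}$ is an orthogonal projection. It has rank at most $Mm$ and annihilates $U_j$. Thus $|\Theta_ju^{\otimes j}|\le\sqrt{\theta_j(w)}$.

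Telescoping gives
$$u^{\otimes n}=\Pi_nu^{\otimes n}+\sum_{j=1}^n\Theta_ju^{\otimes j}\otimes u^{\otimes(n-j)}.$$
Replace each last factor by $\Pi_{n-j}u^{\otimes(n-j)}$. The error in the $j$-th term is at most $\sqrt{\theta_j\theta_{n-j}}$, and it vanishes for $j=n$. The resulting tensor lies in
$$\tilde U_n=U_n+\sum_{j=1}^n\operatorname{Range}(\Theta_j)\otimes U_{n-j}.\qquad∎$$

### C.2 From approximation to Rademacher complexity

An orthogonal projection of a bounded function can have heavy tails. We therefore use a regularized projection, chosen by the determinant argument of Kiefer and Wolfowitz [KW60].

**Lemma 5.** *Let $\mathcal A$ be a finite set of functions of $x'$, bounded by $B$. Suppose each lies within $L^2$-distance $q>0$ of a fixed space $V$ with $\dim V\le D$, where $D\ge1$. Let $\zeta\sim\mathcal N(0,I_p)$ be independent of $X'$, or let $p=1$ and $\zeta\equiv1$. Let $\mathcal K$ be the absolute convex hull of $\{a(x')\langle e,\zeta\rangle:a\in\mathcal A,\ |e|=1\}$, and put $H=\log(2|\mathcal A|)$. Then*
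$$\mathbb E\sup_{g\in\mathcal K,\ \|g\|\le r}|P_N\varepsilon g|\le C\Big[r\sqrt{\frac{Dp}N}+\sqrt{\frac{p+H}N}\Big(q+B\sqrt{\frac{DH}N}\Big)\Big].$$

**Proof.** Let $\gamma=q^2/D$. Among probability vectors $\mu$ on $\mathcal A$, choose one that maximizes $\log\det(\mathrm{Id}+\Sigma/\gamma)$, where $\Sigma=\sum_a\mu_a\,a\otimes a$. Set $S=\Sigma(\gamma+\Sigma)^{-1}$.

Use $S\preceq\mathrm{Id}$ on $V$ and $S\preceq\Sigma/\gamma$ on $V^\perp$. This gives $\operatorname{Tr}S\le D+q^2/\gamma=2D$. The first-order condition for $\mu$ yields
$$\langle a,(\gamma+\Sigma)^{-1}a\rangle\le\operatorname{Tr}S\le2D\qquad(a\in\mathcal A).$$

Let $R_a=a-Sa=\gamma(\gamma+\Sigma)^{-1}a$. The last display gives $\|R_a\|^2\le2D\gamma=2q^2$. Moreover,
$$Sa=\sum_b\mu_b\langle b,(\gamma+\Sigma)^{-1}a\rangle\,b,$$
so Cauchy–Schwarz gives $\|Sa\|_\infty\le B\sqrt{2D}$. Bernstein's maximal inequality now shows that
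$$\mathbb E\max_aP_NR_a^2\le C(q^2+B^2DH/N).$$

Write $g\in\mathcal K$ as $\sum_{l\le p}g_l\zeta_l$, so that $\sum_l\|g_l\|^2=\|g\|^2$. Split $g_l=Sg_l+(g_l-Sg_l)$. Expanding in an eigenbasis of $S$, the first part contributes at most
$$r\sqrt{p\operatorname{Tr}(S^2)/N}\le r\sqrt{2Dp/N}.$$
The second part contributes at most $\mathbb E\max_a|P_N\varepsilon R_a\zeta|$. Given $(X_i')_i$, the vector $P_N\varepsilon R_a\zeta$ is $\mathcal N(0,N^{-1}P_NR_a^2\,I_p)$. When $\zeta\equiv1$, it is a Rademacher sum with the same variance. Its conditional expected maximum is therefore at most
$$C\sqrt{(p+H)/N}\,\max_a(P_NR_a^2)^{1/2}.\qquad∎$$

### C.3 Conclusion

Assume $N\ge\max(d,M)$. In this subsection, $\lesssim$ hides a factor $C\log^CN$. By Assumption 2, there is an integer $L\lesssim1$ with $\sum_{n>L}nc_n\le N^{-2}$.

**Decomposition.** For $g_\varphi\in\mathcal G(r)$, write $g_\varphi=g^0+g^1+g^2$, where
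$$g^0=\int\Phi_w^0\,d(\varphi-\varphi^\star),\qquad g^1=\int\Phi_w^1\langle y,\cdot\rangle\,d\varphi,\qquad g^2=\int\tilde\rho_w\,d\varphi.$$
These are the components of Hermite degree $0$, $1$ and at least $2$ in $x''$. They are orthogonal, so each has norm at most $r$. By Lemmas 2 and 3, the contribution of $g^2$ to $\mathfrak R(r)$ is at most $C(r\sqrt{Md/N}+d/N)$.

**Approximation.** Taking conditional expectations given $X'$ in the Hermite expansions of $\sigma$ and $\sigma'$ gives
$$\Phi_w^0=\sum_n\beta_nI_n(u^{\otimes n}),\qquad\Phi_w^1=\sum_n\sqrt{n+1}\,\beta_{n+1}I_n(u^{\otimes n}).$$
With $\tilde U_0=\mathbb R$, define
$$V_0=\sum_{n\le L}I_n\tilde U_n,\qquad V_1=\sum_{n<L}I_nU_n,\qquad q_i(w)=\operatorname{dist}(\Phi_w^i,V_i).$$
Then $\dim V_0\lesssim M^2m$ and $\dim V_1\lesssim M$. Lemma 4 and $|y|^2=\theta_1$ give
$$q_0\le\frac1N+\sum_{\substack{i,j\ge1\\i+j\le L}}\sqrt{c_{i+j}\theta_i\theta_j},\qquad |y|q_1\le\frac1N+\sum_{1\le j<L}\sqrt{(j+1)c_{j+1}\theta_1\theta_j}.$$
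By Cauchy–Schwarz, Lemma 2 and Assumption 2,
$$\int\sqrt{c_{i+j}\theta_i\theta_j}\,d\varphi\le\Big(\frac{c_{i+j}^2}{\bar c_i\bar c_j}\Big)^{1/4}\sqrt M\,r\lesssim\sqrt M\,r\qquad(i+j\le L).$$
Hence there is a deterministic $q>0$ with $q\lesssim\sqrt Mr+1/N$ that bounds each of
$$\int q_0\,d\varphi,\qquad\int q_0\,d\varphi^\star,\qquad\int|y|q_1\,d\varphi.$$

**Normalization.** The functions
$$a_w^i=\frac{q}{q+q_i(w)}\,\Phi_w^i$$
are uniformly bounded and lie within distance $q$ of $V_i$. The three integral bounds show that $g^0$ is a signed mixture of the $a_w^0$ of total mass at most $4$. They also show that $g^1$ is a mixture of the $a_w^1\langle e,x''\rangle$, with $|e|=1$, of total mass at most $2$.

**Discretization.** Since $|y|=\sqrt{1-|u|^2}$, the map $(s,u)\mapsto s\Phi_w^i(x')$ is $\tfrac12$-Hölder on the product of $[0,1]$ and the unit ball of $E$, with constant $C(1+|x'|)$. So $\{a_w^i\}_w$ has a finite subset $\mathcal A_i$, with $\log|\mathcal A_i|\le Cm\log N$, that approximates every member pointwise within $N^{-3}(1+|x'|)$.

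Passing to $\mathcal A_i$ changes $g^i$ pointwise by at most $CN^{-3}(1+|x|)^2$. It therefore changes both its norm and the expected supremum by $O(N^{-2})$.

**Complexity.** Apply Lemma 5 to $g^0$ with $\zeta\equiv1$. Its contribution is
$$\lesssim r\sqrt{M^2m/N}+Mm^{3/2}/N.$$
If $m=d$, then $g^1=0$. Otherwise apply Lemma 5 to $g^1$ with $\zeta=X''$. Its contribution is
$$\lesssim r\sqrt{Md/N}+\sqrt{Mmd}/N.$$
With $D_\star=Md+M^2m$, we conclude that
$$\mathfrak R(r)\lesssim r\sqrt{D_\star/N}+D_\star/N.$$
Lemma 1 applies with $r^2=CD_\star\log^CN/N$. ∎

## Appendix D. Proofs of the Lower Bounds

### D.1 A lower bound valid at every temperature

**Lemma 6.** *Let $\sigma\in C_b^3$, $s^2=\mathbb E\xi^2>0$ and $\gamma,R\in(0,1]$. Let $J\ge1$ and $\Xi\ge\max(d,M,J,1/R)$. Suppose that:*

*(a) $\int\mathrm d_\star\,d\varphi\le\Xi\|g_\varphi\|^\gamma$ for every $\varphi$;*

*(b) there are orthonormal functions $e_1,\dots,e_J$ and probability measures $\varphi_1,\dots,\varphi_J$ with $\|g_{\varphi_l}-Re_l\|\le R/(4\sqrt J)$.*

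*There is $C$, depending only on $\sigma$, $\gamma$ and the law of $\xi$, such that the following holds for $N\ge\Xi^C$. With probability at least $1/2000$, every minimizer at every $\lambda\ge0$ satisfies*
$$\|\hat g_\lambda\|>r:=\frac s{48}\sqrt{J/N}.$$

**Proof.** Put $\eta=\Xi r^\gamma$. By taking $C$ large, we can make $r+\eta$ smaller than any prescribed negative power of $\Xi$.

*Step 1: smoothing.* By (2), we may replace the $\varphi_l$ by measures with $\mathrm{Ent}(\varphi_l)\le C_1d\log\Xi$, such that $u_l=g_{\varphi_l}/R$ satisfies $\|u_l-e_l\|\le1/(2\sqrt J)$. Then
$$\tfrac12\le\|u_l\|\le\tfrac32,\qquad\|u_l\|_\infty\le C_1/R,\qquad\sum_l|\langle g,u_l\rangle|\le\tfrac32\sqrt J\,\|g\|\tag{3}$$
for every $g\in L^2$. The last bound follows from Bessel's inequality.

*Step 2: a rough complexity bound.* Let $\|g_\varphi\|\le r$, so that $\int\mathrm d_\star\,d\varphi\le\eta$ by (a). Write
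$$g_\varphi=\int(\Phi_w-\Phi_{v(w)})\,d\varphi+p,\qquad p\in\operatorname{span}\{\Phi_v:v\in\mathcal W\}.$$
The integral is a mixture, of mass at most $\eta$, of functions $\sigma'(\langle a,x\rangle)\langle b,x\rangle$ with $a,b\in B_2^d$. In particular, $\|p\|\le r+C_1\eta$. Bounds (E1) and (E2) give
$$\mathfrak R(r)\le C_1(r+\eta)(\sqrt M+d^{3/2})/\sqrt N.\tag{4}$$

*Step 3: the entropy has a favorable sign.* The same $\varphi$ gives mass at least $1/2$ to the set $A=\{\mathrm d_\star\le2\eta\}$, and $\tau(A)\le2M(2\eta)^{d-1}$. By the data-processing inequality,
$$\mathrm{Ent}(\varphi)\ge\tfrac12\log\frac1{\tau(A)}-\log2\ge\max_l\mathrm{Ent}(\varphi_l),$$
provided $C$ is large.

Suppose now that some minimizer has $\|\hat g_\lambda\|\le r$. By convexity, moving it toward $\varphi_l$ does not increase the entropy. This move therefore cannot decrease the empirical risk, and so
$$P_N(\xi-\hat g_\lambda)(Ru_l-\hat g_\lambda)\le0.$$
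It follows that $P_N\xi u_l\le\langle\hat g_\lambda,u_l\rangle+Z_l$, where
$$Z_l=\sup_{g\in\mathcal G(r)}\big(|(P_N-P)gu_l|+R^{-1}|P_N\xi g|\big).$$
Summing positive parts and using (3),
$$T:=\sum_l(P_N\xi u_l)_+\le\frac{sJ}{32\sqrt N}+\sum_lZ_l.\tag{5}$$

*Step 4: inequality (5) fails with positive probability.* Contraction gives $\mathbb EZ_l\le C_1\mathfrak R(r)/R$. By (4) and Markov's inequality, for $C$ large,
$$\mathbb P\Big(\sum_lZ_l\ge\frac{sJ}{32\sqrt N}\Big)\le10^{-3}.$$

The centered variable $S_l=P_N\xi u_l$ has variance $s^2\|u_l\|^2/N$. By (3), $\mathbb ES_l^4\le4(\mathbb ES_l^2)^2$ for $C$ large. Hölder's inequality gives
$$\mathbb E(S_l)_+=\tfrac12\mathbb E|S_l|\ge s/(8\sqrt N).$$
Thus $\mathbb ET\ge sJ/(8\sqrt N)$ and $\mathbb ET^2\le9s^2J^2/(4N)$. By the Paley–Zygmund inequality,
$$\mathbb P\big(T>sJ/(16\sqrt N)\big)\ge1/576.$$
So (5) fails with probability at least $1/576-1/1000>1/2000$. ∎

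### D.2 Proof of Theorem 4

We first check (a) for linearly independent indices whose dual basis $(v_j)\subset E$ satisfies $|v_j|\le\Lambda$. Write $u=\sum_j\alpha_jw_j$, with $\alpha_j=\langle v_j,w\rangle$. For $i\ne j$, the tensor $v_i\otimes v_j$ is orthogonal to $U_2$, so
$$|\alpha_i\alpha_j|\le\Lambda^2\sqrt{\theta_2(w)}.$$
All coefficients except the largest in absolute value are therefore at most $\Lambda\theta_2^{1/4}$ in absolute value. Also $|y|\le\theta_2^{1/4}$. Hence $\mathrm d_\star\le2M\Lambda\theta_2^{1/4}$.

By Lemma 2 and Jensen's inequality, (a) holds with $\gamma=1/4$ and any $\Xi\ge CM^2\Lambda$. We now construct two teachers, both with equal weights.

**The term $M^3$.** Let $z_1,\dots,z_M\in\mathbb R^{M-1}$ be the vertices of a regular simplex whose uniform law $\mu^\star$ has mean zero and identity covariance. Then $|z_j|^2=M-1$. Put
$$w(z)=(z,\sqrt{1-|z|^2},0,\dots,0),\qquad w_j=w(\delta z_j),\qquad\delta=c_0M^{-4},$$
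with $c_0=c_0(\sigma)$ small. On $\mathbb R^M$,
$$\sum_jw_jw_j^\top=M\operatorname{diag}\big(\delta^2,\dots,\delta^2,\,1-\delta^2(M-1)\big).$$
So the indices are linearly independent, and we may take $\Lambda=1/\delta$.

Let $\mu^{(2)}$ be the uniform law on the points $2z_j$, and let $\upsilon$ be uniform on $\{\pm1\}^{M-1}$. For coordinates $a<b<c<M$, define the probability measure
$$\mu_{abc}=\tfrac18\mu^{(2)}+\tfrac38\delta_0+\tfrac12(1+z^az^bz^c)\,\upsilon,$$
where superscripts denote coordinates of $z$. All its monomial moments of degree at most three agree with those of $\mu^\star$, except that the moment of $z^az^bz^c$ is larger by $1/2$. It is supported in $\{|z|\le2\sqrt M\}$.

Let $\varphi_{abc}$ be the image of $\mu_{abc}$ under $z\mapsto w(\delta z)$. On $\{|z|\le1/2\}$, the fourth directional derivatives of $z\mapsto\Phi_{w(z)}$ in unit directions have $L^2$-norm at most $C_\sigma$. Its mixed derivative in the three distinct coordinates $a,b,c$ at $0$ is $\sigma'''(x_M)x_ax_bx_c$. Taylor's formula gives
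$$\Big\|g_{\varphi_{abc}}-\tfrac12\delta^3\sigma'''(x_M)x_ax_bx_c\Big\|\le C\delta^4M^2.$$
The leading functions are orthogonal. Their common norm is $R=\frac12\delta^3\|\sigma'''(G)\|_{L^2}$, which is positive because $\sigma$ is bounded and nonconstant. For small $c_0$, (b) holds with
$$J=\binom{M-1}3\ge M^3/64.$$

**The term $Md$.** Suppose $d\ge2M$. Take the coordinate vectors $w_j=\mathbf e_j$ for $j\le M$, so that $\Lambda=1$. For odd $j<M$ and for $i>M$, move $w_j$ and $w_{j+1}$ to
$$\cos\delta\,\mathbf e_j+\sin\delta\,\mathbf e_i\qquad\text{and}\qquad\cos\delta\,\mathbf e_{j+1}-\sin\delta\,\mathbf e_i.$$
Up to an $L^2$-error $C\delta^2/M$, the output changes by
$$\frac\delta M\big(\sigma'(x_j)-\sigma'(x_{j+1})\big)x_i.$$
These functions are orthogonal, with common norm $R=(\delta/M)\sqrt{2\operatorname{Var}\sigma'(G)}>0$. With $\delta=c_0/d$, (b) holds for
$$J=\lfloor M/2\rfloor(d-M)\ge Md/6.$$

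In both constructions, $\Xi$ can be taken to be a fixed power of $d$. Use the first teacher if $M^3\ge Md$ and the second otherwise; in the latter case $d>M^2\ge2M$. Lemma 6 finishes the proof. ∎

### D.3 Proof of Theorem 2

Take
$$\sigma(s)=\cos s+\sigma_o(s),\qquad\sigma_o(s)=\int_1^\infty\omega^{-p-2}\sin(\omega s)\,d\omega.$$
Then $\sigma\in C_b^p$. The identity $\mathbb E[e^{i\omega G}\mathrm{He}_n(G)]=(i\omega)^ne^{-\omega^2/2}$ shows that $|b_n|=e^{-1/2}$ for even $n$. For odd $n$,
$$|b_n|=\int_1^\infty\omega^{n-p-2}e^{-\omega^2/2}\,d\omega.$$
Restricting to $[\sqrt n,\sqrt n+1]$ and using Stirling's formula gives $c_n\ge cn^{-p-5/2}$ for odd $n$.

Let $J$ be large and $\delta=1/J$. Put $w(s)=(\cos s,\sin s)$ and $s_l=l\delta^2$ for $1\le l\le J$. Let $\mu$ be uniform on the $s_l$, and let $\mu^\star$ be its Gauss quadrature with $k=p+4$ nodes. Thus $\mu^\star$ has $k$ distinct atoms in $[0,\delta]$, positive weights, and the same moments as $\mu$ through degree $2k-1$. The teacher is
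$$\varphi^\star=\tfrac12\int(\delta_{w(s)}+\delta_{-w(s)})\,d\mu^\star(s),$$
which has $M=2k$ distinct atoms. By Lemma 2, (a) holds with $\gamma=1/(2M)$ and a constant independent of $J$.

For $\alpha\in\mathbb R^J$ with $|\alpha|\le1$, set
$$\varphi_\alpha=\frac1{2J}\sum_l\big[(1+\alpha_l)\delta_{w(s_l)}+(1-\alpha_l)\delta_{-w(s_l)}\big].$$
The cosine part of $g_{\varphi_\alpha}$ is the quadrature error of $s\mapsto\cos\langle w(s),\cdot\rangle$, which is smooth as an $L^2$-valued map. Therefore
$$\|g_{\varphi_\alpha}-\mathcal L\alpha\|\le C\delta^{2k},\qquad\mathcal L\alpha:=\frac1J\sum_l\alpha_l\,\sigma_o(\langle w(s_l),\cdot\rangle).$$

Choose an odd $n\in[4\delta^{-4},4\delta^{-4}+2]$. Then $\cos^n(s_l-s_{l'})\le e^{-2(l-l')^2}$, so the matrix $[\cos^n(s_l-s_{l'})]_{l,l'}$ has smallest eigenvalue at least $1/2$ by diagonal dominance. Keeping only Hermite degree $n$ gives
$$\|\mathcal L\alpha\|\ge\delta\sqrt{c_n/2}\,|\alpha|\ge R|\alpha|,\qquad R=c\,\delta^{2p+6}.$$
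The image of the unit ball under $\mathcal L$ thus contains $Re_1,\dots,Re_J$ for some orthonormal family $(e_l)$. Since $2k=2p+8$, we have $C\delta^{2k}\le R/(4\sqrt J)$ for large $J$. This verifies (b).

Lemma 6 applies with $\Xi=CJ^{2p+6}$. Take $J=\lfloor N^{c'}\rfloor$ with $c'>0$ small. For large $N$, the resulting lower bound $s^2J/(48^2N)$, where $s^2=\mathbb E\xi^2$, exceeds $N^{-1+c'/2}$. ∎

## Appendix E. On the Activation Functions

Suppose that, for some $\beta>0$ and $0<\alpha\le1$,
$$c_n\le Ce^{-\beta n^\alpha},\qquad\bar c_j\ge cj^{-1/2}e^{-\beta(2j)^\alpha}.$$
Then both inequalities of Assumption 2 hold, because $(2i)^\alpha+(2j)^\alpha\le2(i+j)^\alpha$.

For $\sigma(s)=e^{-s^2/2}$, the odd coefficients vanish and $c_{2k}=\frac12\binom{2k}k16^{-k}$. The criterion holds with $\alpha=1$ and $\beta=\log2$. This activation is excluded from both multi-index theorems of [SWLS26].

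For $\sigma(s)=\tanh(s+\mu)$, use $\tanh s=\int_0^\infty\sin(\omega s)/\sinh(\pi\omega/2)\,d\omega$. For $n\ge1$,
$$b_n=\operatorname{Im}\Big(i^n\int_0^\infty\frac{\omega^ne^{i\mu\omega-\omega^2/2}}{\sinh(\pi\omega/2)}\,d\omega\Big).$$
Substitute $\omega=\sqrt n+z$. After normalization by $2(n/e)^{n/2}e^{(i\mu-\pi/2)\sqrt n}$, the integral converges to
$$\int_{\mathbb R}e^{-z^2+(i\mu-\pi/2)z}\,dz\ne0.$$
Indeed, the range $\omega\le1$ is negligible, and the remaining integrand is dominated by $Ce^{-z^2/2-\pi z/2}$. Hence, for constants $A>0$ and $\phi$,
$$c_n=n^{-1/2}e^{-\pi\sqrt n}\big(A\sin^2(\mu\sqrt n+n\pi/2+\phi)+o(1)\big).$$
If $\mu\ne0$ and $j$ is large, the squared sine exceeds $1/2$ for some even $n\in[2j,2j+C_\mu\sqrt j]$. The criterion therefore holds with $\alpha=1/2$ and $\beta=\pi$.
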